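\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\vec{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}

\title{Large uniform samples from multitype continuous-time\\ Bienaym\'e--Galton--Watson trees:\\ universality and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behaviour, as $k\to\infty$, of the genealogy of a uniform sample of size $k$ drawn at a fixed time from a continuous-time multitype Bienaym\'e--Galton--Watson process. Our assumptions hold on an open and dense set of offspring laws with any given maximal litter size. The subsequential limits are multitype fragmentations. They are indexed by the limit set of a trajectory which asymptotically follows an explicit polynomial flow, with $\log k$ playing the role of time.

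With one or two types, the shape of the genealogy converges to a universal limit. With three types this fails on an open set of irreducible birth--death processes, containing subcritical, critical and supercritical ones: even the proportions in which the sample first splits have no limit law. With more types, the limit set of every bounded orbit of every polynomial differential equation, for instance the Lorenz attractor, occurs as the set of limiting genealogies of a multitype Yule process. As a consequence, no algorithm can decide from the branching rates whether the shape of the genealogy converges.
\end{abstract}

\section{Introduction}

A continuous-time multitype Bienaym\'e--Galton--Watson (MBGW) process describes a population whose members reproduce independently, according to laws which depend on their types; see Athreya and Ney \cite{AN}. Much of the theory rests on one principle. If there are finitely many types and they all communicate, then types average out along lines of descent, and a large population resembles a population with a single type. This principle underlies the classical limit theorems, as well as the scaling limits of multitype trees \cite{Mi}.

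In this paper we ask whether the principle holds for the genealogy of a large sample taken at a fixed time. For generic bounded offspring laws, we find that it holds for two types, that it can fail for three, and that in general no algorithm can tell when it holds.

Write $[d]=\{1,\dots,d\}$. An individual of type $i\in[d]$ lives for an exponential time of rate $\alpha_i>0$. With probability $p_i(\ell)$ it is then replaced by the litter $\ell\in\Z_+^d$, made of $\ell_j$ children of type $j$ for each $j$. We put $q_i(\ell)=\alpha_ip_i(\ell)$. Let $\mathbf Z_t$ be the vector of type counts at time $t$, let $N_t$ be the population size, and let $\p_r$ be the law of the process started from one individual of type $r$. For a vector $x$ we write $|x|=\sum_i|x_i|$ and $x^\ell=\prod_ix_i^{\ell_i}$. Inequalities between vectors hold coordinatewise, $(\be_i)$ is the canonical basis, and $\one=(1,\dots,1)$.

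Fix $T>0$. Condition on $\{N_T\ge k\}$ and choose $k$ of the individuals alive at time $T$, uniformly without replacement. At each time $t\le T$, group together the sampled individuals which have the same ancestor at time $t$, and colour each block with the type of that ancestor. This defines the \emph{ancestral process}. We denote by $\tau_1<\tau_2<\cdots$ the times at which one of its blocks splits.

For a single type, the ancestral process was studied by Johnston \cite{J}, by Harris, Johnston and Roberts \cite{HJR}, and by Harris, Johnston and Pardo \cite{HJP}. Angtuncio Hern\'andez, Harris and Pardo \cite{AHP} recently computed its law in the multitype case for fixed $k$ and $T$. Their purpose is to identify limiting genealogies and the influence of types on them, and they announce results for $T\to\infty$. We treat the other limit, in which $T$ is fixed and $k\to\infty$. It corresponds to a phylogeny with a given age and many tips. The conditioning event is then exponentially rare, and the mean matrix no longer governs the answer.

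\subsection{Main results}

Suppose that litter sizes are bounded, and let $m\ge2$ be the largest possible size. Set
\[
a=\frac1{m-1},\qquad \Psi_i(x)=\sum_\ell q_i(\ell)x^\ell-\alpha_ix_i,\qquad Q_i(x)=\sum_{|\ell|=m}q_i(\ell)x^\ell .
\]
Our first assumption combines aperiodicity with irreducibility of the largest litters:
\begin{equation}\label{H1}\tag{H1}
\gcd\{|\ell|-1:\ q_i(\ell)>0\text{ for some }i\}=1,\quad\text{and the Jacobian }DQ(\one)\text{ is irreducible.}
\end{equation}
Let $F(t,z)=(\E_i[z^{N_t}])_{i\in[d]}$, so that $\partial_tF=\Psi(F)$, and let $\rho=\sup\{z\ge1:|F(T,z)|<\infty\}$. Then $1<\rho<\infty$, and $F(t,\rho)$ blows up exactly at time $T$ (Lemma \ref{lem:blow}). Our second assumption is that all coordinates blow up at the same order:
\begin{equation}\label{H2}\tag{H2}
\sup_{t<T}F_i(t,\rho)/F_j(t,\rho)<\infty\qquad\text{for all }i,j\in[d].
\end{equation}
Both assumptions hold for every $T$ when the gcd equals one and $q_i(m\be_j)>0$ for all $i,j$. In particular, for given $d$ and $m$, they hold on an open and dense set of rates. We do not treat unbounded litters, nor degenerate cases such as those in which types change only by mutation between births.

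We renormalise the blow-up by setting
\[
V(u)=e^{-au}F(T-e^{-u},\rho),\qquad \Omega=\{\text{limit points of }V(u)\text{ as }u\to\infty\}.
\]
The set $\Omega$ is a compact subset of $(0,\infty)^d$, and it is invariant under the flow $(\varphi_u)_{u\in\R}$ of
\begin{equation}\label{flow}
v'=Q(v)-av
\end{equation}
(Lemma \ref{lem:omega}). We will show in Proposition \ref{prop:llt} that for each $v\in\Omega$ there is a unique continuous function $w^v:(0,\infty)\to(0,\infty)^d$ such that
\begin{equation}\label{laplace}
\int_0^\infty e^{-sx}w^v(x)\,\dd x=Y^v(s):=s^{-a}\varphi_{-\log s}v,\qquad s>0 .
\end{equation}

These functions define the limiting genealogies. For a word $\bj\in[d]^m$ with type counts $\ell$, let $\bar q_i(\bj)=q_i(\ell)\ell_1!\cdots\ell_d!/m!$. Start with one fragment of mass $1$ and colour $r$. Independently of the others, a fragment of mass $x$ and colour $i$ splits at rate $x$ into $m$ fragments. Their colours $\bj$ and their masses $\bx=(x_1,\dots,x_m)$, which add up to $x$, have the probability density
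\begin{equation}\label{kernel}
K^v_{i,x}(\bj,\bx)=\frac{\bar q_i(\bj)\,w^v_{j_1}(x_1)\cdots w^v_{j_m}(x_m)}{x\,w^v_i(x)}
\end{equation}
with respect to counting measure and $\dd x_1\cdots\dd x_{m-1}$. Let $\G^v_r$ be the sequence whose $h$-th term consists of the $h$-th splitting time and the list of masses and colours present just after it, ranked by decreasing mass.

We encode the genealogy of the sample in the same way. Let $\Pi_h$ be the ranked list of the block sizes at time $\tau_h$, divided by $k$, together with their colours. With $\kappa$ the constant of Theorem \ref{thm:limit}, put
\[
\G_k=\big(k\tau_h/\kappa,\ \Pi_h\big)_{h\ge1},
\]
using a cemetery value after the last split. Convergence in law of $\G_k$ means convergence in law of its first $h$ terms for every $h$.

\begin{theorem}\label{thm:limit}
Assume \eqref{H1} and \eqref{H2}. There is $\kappa\in(0,\infty)$ with the following property. If $k\to\infty$ along a sequence such that $V(\log(k/\kappa))\to v$, then for every initial type $r$,
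\[
\p_r(N_T=k)\sim\kappa^{-a}\,w^v_r(1)\,k^{a-1}\rho^{-k}\qquad\text{and}\qquad \G_k\longrightarrow\G^v_r\quad\text{in law.}
\]
The subsequential limit laws of $\G_k$ are exactly the laws of $\G^v_r$, $v\in\Omega$. The map from $v$ to the law of $\G^v_r$ is continuous, and it is injective if $q_i(m\be_i)>0$ for all $i$.
\end{theorem}

Multiplying the sample size by $e^u$ thus replaces $\G_r^v$ by $\G_r^{\varphi_uv}$. The next result characterises convergence once colours are ignored. Let $S_k$ be the ranked list of the proportions in which the sample is divided at its first split.

\begin{theorem}\label{thm:rigid}
Assume \eqref{H1} and \eqref{H2}. The following are equivalent.
\begin{enumerate}
\item[(a)] For every initial type, $S_k$ converges in law.
\item[(b)] Every point of $\Omega$ is an equilibrium of \eqref{flow}.
\item[(c)] For every initial type, $\G_k$ with its colours erased converges in law to the fragmentation in which a mass $x$ splits at rate $x$ into $m$ parts with $\mathrm{Dirichlet}(a,\dots,a)$ proportions.
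\end{enumerate}
They always hold when $d\le2$.
\end{theorem}

The limit in (c) is the single-type one, and depends only on $m$. Three types are enough to destroy it. When $m=2$, we call $q_i(\ell)$ a death, mutation or birth rate according as $|\ell|$ is $0$, $1$ or $2$.

\begin{theorem}\label{thm:three}
Let $d=3$ and $m=2$, with types taken modulo $3$. Consider the reference birth rates
\[
q_i(2\be_i)=2,\qquad q_i(\be_i+\be_{i+1})=3,\qquad q_i(\ell)=0\ \text{ for all other }|\ell|=2 .
\]
There is $\eta>0$ such that the following holds. Suppose that the birth rates are positive and within $\eta$ of the reference rates, that the mutation rates are arbitrary, and that the three death rates are not all equal. Then, for all but countably many $T>0$, there is no initial type for which $S_k$ converges in law.
\end{theorem}

Varying the death rates gives subcritical, critical and supercritical examples, and $T$ may be arbitrarily large. With more types, every polynomial dynamics occurs. By a \emph{multitype Yule process} we mean one in which an individual of type $i$ never dies or changes type, and gives birth to a child of type $j$ at rate $b_{ij}>0$. In our notation, $q_i(\be_i+\be_j)=b_{ij}$ and all other rates vanish.

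\begin{theorem}\label{thm:universal}
Let $X$ be a polynomial vector field on $\R^n$, let $\xi$ be a bounded solution of $\xi'=X(\xi)$ on $[0,\infty)$, and let $\omega(\xi)$ be its set of limit points. There is a multitype Yule process such that, for every $T>0$, assumptions \eqref{H1} and \eqref{H2} hold, and there are a homeomorphism $\Theta:\Omega\to\omega(\xi)$ and a continuous function $c:\Omega\to(0,\infty)$ with
\[
\frac{\dd}{\dd u}\Theta(\varphi_uv)=c(\varphi_uv)\,X\big(\Theta(\varphi_uv)\big).
\]
Consequently, for each initial type, the set of limit laws of $\G_k$ is homeomorphic to $\omega(\xi)$, and dilation of the sample size acts on it as a time change of the flow of $X$.
\end{theorem}

For example, the limiting genealogies may form a circle, traversed periodically in $\log k$, a torus of any dimension, or a copy of the Lorenz attractor \cite{Tu}. The same construction rules out any effective classification.

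\begin{corollary}\label{cor:undec}
There is an integer $d$ for which no algorithm solves the following problem. Given positive integers $(b_{ij})_{i,j\in[d]}$, decide whether, for the multitype Yule process with these rates sampled at time $T=1$, the variable $S_k$ converges in law for every initial type.
\end{corollary}

\subsection{Outline of proof}

Given $\{N_T\ge k\}$, the sample misses only $O(1)$ individuals. Its first splits can therefore be computed from the asymptotics of $\p_i(N_{T-s}=n)$, for $n$ of order $k$ and $s$ of order $1/k$. The usual route to such asymptotics is an expansion of $F(T,\cdot)$ at $\rho$. No such expansion is available here, since the function may oscillate chaotically as $z\uparrow\rho$.

We use two comparison arguments instead. The first shows that multiplying $z=\rho$ by $e^{-\theta}$ has asymptotically the same effect as shortening the time horizon by $\kappa\theta$. It reduces the problem to the single trajectory $V$. The second shows that rotating $z$ by an angle $\theta$ delays the blow-up by at least a constant multiple of $|\theta|$. It gives the bound needed for Fourier inversion. Both rely on positivity, and neither needs any information about the dynamics on $\Omega$. They are carried out in Section \ref{sec:gf}, which ends with the proof of Theorem \ref{thm:limit}.

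Section \ref{sec:osc} contains the other proofs. To detect the dynamics without seeing colours, we look at splits with one large part and $m-1$ very small ones, average over the scale of the small parts, and apply the Perron--Frobenius theorem. Theorem \ref{thm:three} comes from a flow whose only positive equilibrium is repelling. For Theorem \ref{thm:universal}, we use that the backward equation of a multitype Yule process is a Lotka--Volterra system. Two auxiliary lemmas are proved in the Appendix.

\subsection{Related works on large multitype trees and their genealogies}

The closest work is \cite{AHP}, from which we take the sampling scheme and the coloured ancestral process. Exact formulas for finite samples were also obtained by Johnston and Lambert \cite{JL}. Our proofs do not use these formulas. At large times, Foutel-Rodier and Schertzer \cite{FRS} and Horton and Powell \cite{HP} obtain Brownian limits for critical processes with general type spaces, and Krasnowska, Jenkins and Johansen \cite{KJJ} study supercritical coalescence times. Growing samples from single-type supercritical processes are considered by Bruno, Hermange and Trevezas \cite{BHT}. Haas and Stephenson \cite{HS} derive scaling limits for multitype Markov branching trees under the hypothesis that the suitably rescaled splitting laws converge. In our setting, convergence of the splitting laws is precisely what is at issue.

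The single-type objects in our results are classical. The exponent $1/(m-1)$ appears in the work of Bergeron, Flajolet and Salvy \cite{BFS} on increasing trees, and Bertoin and Goldschmidt \cite{BG} relate the Dirichlet fragmentation to Yule processes. For irreducible positive systems of algebraic equations, the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS} states that the coefficients behave as for a single equation. Our results show that its natural analogue for the differential system $\partial_tF=\Psi(F)$ is false. Periodicity in $\log k$ is familiar for generating functions defined by discrete iteration \cite{Od}, where it reflects the discreteness of time. That mechanism is absent here.

We borrow several ideas from dynamical systems and logic. The definition of $V$ uses the standard similarity variables for blow-up \cite{GK}. The example in Theorem \ref{thm:three} is modelled on the cyclic systems of May and Leonard \cite{ML}. Smale \cite{Sm} showed that competing species can have arbitrary dynamics, and the use of monomials to write a polynomial system in Lotka--Volterra form goes back at least to Brenig \cite{Br}. Andrade, Frongillo and Piliouras \cite{AFP} use such an embedding to prove Turing completeness of replicator dynamics. Those models describe interacting populations, whereas our individuals are independent before conditioning. Our initial condition is also imposed by the sampling scheme, and the construction has to allow for this. The encoding of Diophantine equations in Lemma \ref{lem:dio} adapts ideas of Richardson \cite{Ri} and Laczkovich \cite{La}.

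\section{Generating functions and renormalisation}\label{sec:gf}

The letter $C$ denotes a finite constant which may depend on the process and on $T$, and may change from line to line. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\subsection{The renormalisation flow}

Let $\Phi_t(x)=(\E_i[x^{\mathbf Z_t}])_{i\in[d]}$, so that $F(t,z)=\Phi_t(z\one)$. The coordinates of $\Phi_t$ are power series with non-negative coefficients. In particular, $\Phi_t$ preserves the order on $[0,\infty)^d$. The branching property gives $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$, and this remains true for complex arguments whenever the series converge absolutely. The following standard facts are proved in the Appendix.

\begin{lemma}\label{lem:blow}
Assume \eqref{H1}. For $x\ge\one$, let $\zeta(x)\in(0,\infty]$ be the blow-up time of the solution of $x'=\Psi(x)$ started from $x$. Then $|\Phi_t(x)|<\infty$ if and only if $t<\zeta(x)$, in which case $\Phi_t(x)$ equals this solution. The function $\zeta$ is continuous, $1<\rho<\infty$, and $\zeta(\rho\one)=T$. If $q_i(m\be_j)>0$ for all $i,j$, then \eqref{H2} holds.
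\end{lemma}

For the rest of this section we assume \eqref{H1} and \eqref{H2}. For $0<s\le T$, put
\[
y(s)=F(T-s,\rho),\qquad \psi(s)=-y'(s)=\Psi(y(s)).
\]
The semigroup property and its derivative in $s$ give
\begin{equation}\label{transport}
\Phi_t(y(s))=y(s-t),\qquad D\Phi_t(y(s))\,\psi(s)=\psi(s-t),\qquad 0\le t<s .
\end{equation}

\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item[(i)] There is $s_0\in(0,T)$ such that $y_i(s)\asymp s^{-a}$ and $\psi_i(s)\asymp s^{-a-1}$ on $(0,s_0]$, for all $i$.
\item[(ii)] The set $\Omega$ is a non-empty compact subset of $(0,\infty)^d$. If $u_n\to\infty$ and $V(u_n)\to v$, then $V(u_n+u)\to\varphi_uv\in\Omega$, locally uniformly in $u\in\R$.
\item[(iii)] Each ray from the origin contains at most one point of $\Omega$. In particular, an orbit in $\Omega$ which stays on a ray is an equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{H2}, $y_i(s)\asymp|y(s)|\to\infty$ as $s\downarrow0$. No $Q_i$ vanishes identically, so $\psi_i\asymp|y|^m$ for small $s$. Hence $(|y|^{1-m})'\asymp1$, and integration from $0$ gives (i), because $am=a+1$.

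By (i), $V(u)$ stays in a compact subset of $(0,\infty)^d$ for large $u$. Moreover,
\begin{equation}\label{Veq}
V'=e^{-amu}\Psi(e^{au}V)-aV=Q(V)-aV+O(e^{-au}).
\end{equation}
The functions $V(u_n+\cdot)$ are thus equicontinuous. Any limit of them takes values in $\Omega$, solves \eqref{flow} on $\R$, and equals $v$ at $0$. This proves (ii).

For $v\in\Omega$, the function $Y^v(s)=s^{-a}\varphi_{-\log s}v$ satisfies
\begin{equation}\label{Yeq}
-(Y^v)'=Q(Y^v),\qquad Y^v(1)=v,\qquad Y^v_i(s)\asymp s^{-a}\ \text{ on }(0,\infty).
\end{equation}
So the solution of $x'=Q(x)$ started from $v$ is $Y^v(1-t)$, which blows up at time $1$. By homogeneity, the solution started from $cv$ blows up at time $c^{1-m}$. This proves (iii).
\end{proof}

\subsection{Exchanging time and the generating variable}

For $s>0$, the function $F(T-s,\cdot)$ is analytic in a disc of radius larger than $\rho$, since $\zeta$ is continuous. Put
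\[
G(s,z)=z\,\partial_zF(T-s,z),\qquad g(s)=G(s,\rho).
\]
All coordinates of $g(s)$ are positive.

\begin{lemma}\label{lem:kappa}
There is $\kappa\in(0,\infty)$ such that $g_i(s)/\psi_i(s)\to\kappa$ as $s\downarrow0$, for every $i$. Moreover, suppose that $\epsilon\downarrow0$ and $s\ge0$ vary along sequences such that $V(-\log\epsilon)\to v$ and $s/\epsilon\to t\in[0,\infty)$. Then
\begin{equation}\label{lapconv}
\epsilon^aF\big(T-s,\rho e^{-\lambda\epsilon/\kappa}\big)\longrightarrow Y^v(t+\lambda),\qquad\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
Both $g$ and $\psi$ solve the linear equation $-f'=D\Psi(y)f$. With $s=e^{-u}\le s_0$, the ratios $R_i(u)=g_i(s)/\psi_i(s)$ therefore satisfy
\[
R_i'=\sum_{j\ne i}c_{ij}(u)(R_j-R_i),\qquad c_{ij}(u)=s\,\partial_j\Psi_i(y(s))\,\frac{\psi_j(s)}{\psi_i(s)} .
\]
By Lemma \ref{lem:omega}(i), the $c_{ij}$ are non-negative and bounded, and they are bounded away from zero when $\partial_jQ_i(\one)>0$. By irreducibility, $R(u+1)=P_uR(u)$ for a stochastic matrix $P_u$ whose entries are bounded away from zero uniformly in $u$. Thus $\min_iR_i$ is non-decreasing, $\max_iR_i$ is non-increasing, and their difference decays geometrically. Their common limit is $\kappa$.

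Let $0<\eta<\kappa$, and fix $s_1\le s_0$ such that $|g_i(s_1)/\psi_i(s_1)-\kappa|<\eta$ for all $i$. Comparing derivatives at $\theta=0$ shows that, for all small $\theta>0$, the inequalities
\begin{equation}\label{sandwich}
y\big(s+(\kappa+\eta)\theta\big)\le F\big(T-s,\rho e^{-\theta}\big)\le y\big(s+(\kappa-\eta)\theta\big)
\end{equation}
hold at $s=s_1$. Applying the monotone map $\Phi_{s_1-s}$ and using \eqref{transport}, we obtain them for all $s\in[0,s_1]$.

By Lemma \ref{lem:omega}(ii), $\epsilon^ay(\epsilon x)=x^{-a}V(-\log\epsilon-\log x)$ converges to $Y^v(x)$, locally uniformly in $x>0$. Taking $\theta=\lambda\epsilon/\kappa$ in \eqref{sandwich}, and then letting $\eta\downarrow0$, gives \eqref{lapconv}.
\end{proof}

The $i$-th coordinate of the left-hand side of \eqref{lapconv} is the Laplace transform of the measure
\begin{equation}\label{measure}
\epsilon^a\sum_{n\ge0}\rho^n\,\p_i(N_{T-s}=n)\,\delta_{n\epsilon/\kappa}.
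\end{equation}
Take $s=0$. By the continuity theorem for Laplace transforms \cite[Section XIII.1]{Fe}, $Y_i^v$ is the Laplace transform of a measure $W_i^v$ on $[0,\infty)$. This extends $Y^v$ to the right half-plane. By Vitali's theorem, \eqref{lapconv} holds locally uniformly on $\{\mathrm{Re}\,\lambda>0\}$, together with derivatives. Finally, since $Y_i^v(s)\asymp s^{-a}$ as $s\to\infty$,
\begin{equation}\label{support}
W_i^v(\{0\})=0\qquad\text{and}\qquad W_i^v\big((0,\delta)\big)>0\quad\text{for every }\delta>0 .
\end{equation}

\subsection{Estimates away from the real axis}

Let $c_0=s_0/(2\pi)$.

\begin{lemma}\label{lem:circle}
If $0<\delta\le|\theta|\le\pi$ and $0\le s\le c_0|\theta|$, then $|G(s,\rho e^{-\delta-\ii\theta})|\le C|\theta|^{-a-1}$.
\end{lemma}

\begin{proof}
Write $z=\rho e^{-\delta-\ii\theta}$ and $\sigma=c_0|\theta|\le s_0/2$. We first show that there is $\eta>0$, independent of $\delta$ and $\theta$, such that
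\begin{equation}\label{gap}
|F_i(T-\sigma,z)|\le(1-\eta)\,y_i(\sigma),\qquad i\in[d].
\end{equation}
If not, then for some $i$ the ratio $|F_i(T-\sigma,z)|/y_i(\sigma)$, which is at most $1$, tends to $1$ along a sequence of pairs $(\delta,\theta)$. We may assume that this sequence converges.

Suppose first that $\theta\to\theta^*\ne0$. In the limit we have equality in the triangle inequality, so $e^{\ii\theta^*n}$ is constant on the support of $N_{T-c_0|\theta^*|}$ under $\p_i$. Let $q_j(\ell)>0$. The population can reach a state containing an individual of type $j$. It can then either remain in that state, or replace this individual by the litter $\ell$ and remain in the new state. So $|\ell|-1$ is a difference of two points of the support. By \eqref{H1} we get $e^{\ii\theta^*}=1$, a contradiction.

Suppose now that $\theta\to0$. Along a subsequence, $V(-\log\sigma)\to v$ and $\kappa(\delta+\ii\theta)/\sigma\to\lambda^*$, where $\mathrm{Re}\,\lambda^*\ge0$ and $|\mathrm{Im}\,\lambda^*|=\kappa/c_0$. Consider the measures \eqref{measure} with $\epsilon=s=\sigma$. Their Laplace transforms converge to $Y_i^v(1+\lambda)$ for $\lambda>0$, and also for $\lambda=0$ by the definition of $V$. Hence they converge weakly to the finite measure $e^{-x}W_i^v(\dd x)$, and their transforms converge locally uniformly on $\{\mathrm{Re}\,\lambda\ge0\}$. It follows that $|Y_i^v(1+\lambda^*)|=Y_i^v(1)$. Then $W_i^v$ is carried by an arithmetic progression, which contradicts \eqref{support}. This proves \eqref{gap}.

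Since $s\psi_i(s)/y_i(s)$ is bounded on $(0,s_0]$, there is $\eta'\in(0,1)$, independent of $\sigma$, such that $(1-\eta)y(\sigma)\le y(\sigma')$ for $\sigma'=(1+\eta')\sigma$. By \eqref{gap} and Lemmas \ref{lem:omega}(i) and \ref{lem:kappa}, for every $j$,
\[
|F_j(T-\sigma,z)|\le y_j(\sigma'),\qquad |G_j(\sigma,z)|\le g_j(\sigma)\le C\psi_j(\sigma').
\]
The chain rule gives $G(s,z)=D\Phi_{\sigma-s}(F(T-\sigma,z))\,G(\sigma,z)$. The entries of $D\Phi_{\sigma-s}$ are power series with non-negative coefficients, so by \eqref{transport},
\[
|G(s,z)|\le C\,\big|D\Phi_{\sigma-s}(y(\sigma'))\,\psi(\sigma')\big|=C\,|\psi(s+\eta'\sigma)|\le C|\theta|^{-a-1}.\qedhere
\]
\end{proof}

\subsection{The local limit theorem}

\begin{proposition}\label{prop:llt}
There is a continuous map $A:\Omega\to(0,\infty)^d$ such that \eqref{laplace} holds with
\begin{equation}\label{wA}
w^v(x)=x^{a-1}A(\varphi_{\log x}v).
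\end{equation}
These functions satisfy
\begin{equation}\label{conv}
x\,w_i^v(x)=\sum_{\bj\in[d]^m}\bar q_i(\bj)\,\big(w^v_{j_1}*\cdots*w^v_{j_m}\big)(x),\qquad x>0,
\end{equation}
so that \eqref{kernel} is a probability density. Let $k\to\infty$ and $\epsilon=\kappa/k$, and suppose that $V(-\log\epsilon)\to v$, that $n/k\to x\in(0,\infty)$, and that $s\ge0$ satisfies $s/\epsilon\to t\in[0,\infty)$. Then
\begin{equation}\label{llt}
k\,\epsilon^a\rho^n\,\p_i(N_{T-s}=n)\longrightarrow e^{-tx}\,w_i^v(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $L_k(\lambda)=\epsilon^aF_i(T-s,\rho e^{-\lambda/k})$. Then $-L_k'(\lambda)=k^{-1}\epsilon^aG_i(s,\rho e^{-\lambda/k})$, and Fourier inversion gives
\begin{equation}\label{inversion}
n\,\epsilon^a\rho^n\,\p_i(N_{T-s}=n)=-\frac1{2\pi}\int_{-\pi k}^{\pi k}L_k'(1+\ii\beta)\,e^{(1+\ii\beta)n/k}\,\dd\beta .
\end{equation}
Apply Lemma \ref{lem:circle} with $\delta=1/k$ and $\theta=\beta/k$. It yields
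\[
|L_k'(1+\ii\beta)|\le C|\beta|^{-a-1}\qquad\text{for }\max(1,ks/c_0)\le|\beta|\le\pi k .
\]
Here $ks$ is bounded, and $L_k'(1+\ii\beta)\to(Y_i^v)'(t+1+\ii\beta)$ locally uniformly in $\beta$. By dominated convergence, \eqref{inversion} tends to
\begin{equation}\label{limint}
-\frac1{2\pi}\int_\R(Y_i^v)'(t+1+\ii\beta)\,e^{(1+\ii\beta)x}\,\dd\beta .
\end{equation}

Since $V'$ is bounded, every $v\in\Omega$ is a limit of $V(\log(k/\kappa))$ along some sequence of integers. Taking $s=0$ above, and using $|(Y_i^v)'(1+\ii\beta)|\le Q_i(v)$ for $|\beta|\le1$, we obtain
\begin{equation}\label{unif}
|(Y_i^v)'(1+\ii\beta)|\le C(1+|\beta|)^{-a-1}\qquad\text{uniformly in }v\in\Omega .
\end{equation}
Thus $xe^{-x}W_i^v(\dd x)$ has an integrable Fourier transform. As $W_i^v$ has no atom at $0$, it has a density $w_i^v$ which is continuous on $(0,\infty)$. The integral \eqref{limint} equals $xe^{-tx}w_i^v(x)$, and \eqref{llt} follows.

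Put $A(v)=w^v(1)$. For real $s>0$, the map $v\mapsto Y^v(s)$ is continuous. By Vitali's theorem, so is $v\mapsto(Y^v)'(1+\ii\beta)$. Hence $A$ is continuous, by \eqref{limint} and \eqref{unif}. The identity $Y^{\varphi_uv}(s)=e^{-au}Y^v(se^{-u})$ gives $w^{\varphi_uv}(x)=e^{(1-a)u}w^v(e^ux)$, and taking $x=1$ yields \eqref{wA}. Equation \eqref{Yeq} shows that \eqref{conv} holds for almost every $x$. Both sides are continuous by \eqref{wA}, so it holds for all $x>0$.

It remains to prove positivity. The sets $U_i=\{x>0:w_i^v(x)>0\}$ are open, and have infimum $0$ by \eqref{support}. By \eqref{conv}, $U_i\supseteq U_{j_1}+\dots+U_{j_m}$ whenever $\bar q_i(\bj)>0$. Following a cycle from $i$ back to $i$ in the graph of $DQ(\one)$, we find that $U_i\supseteq U_i+E$ for some open set $E\subset(0,\infty)$ with infimum $0$. Every $x>0$ is a finite sum of elements of $E$. Indeed, take an open interval in $E\cap(0,x)$ and an element $e\in E$ smaller than its length; subtracting $e$ repeatedly from $x$ leads into this interval. Since $\inf U_i=0$, we conclude that $U_i=(0,\infty)$.
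\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

The asymptotics of $\p_r(N_T=k)$ are the case $s=0$, $n=k$ of \eqref{llt}. By compactness, they imply that $\p_r(N_T=n)\asymp n^{a-1}\rho^{-n}$ for large $n$. Since $\rho>1$, the variable $N_T-k$ conditioned on $\{N_T\ge k\}$ is tight. It therefore suffices to prove that $\G_k\to\G^v_r$ under the conditioning $\{N_T=k+l\}$, for each fixed $l\ge0$.

\paragraph{The first branching event.}
Let $\epsilon,s,n$ be as in Proposition \ref{prop:llt}, and work under $\p_i(\,\cdot\mid N_{T-s}=n)$. List the children of the root in uniformly random order. Consider the event that the lifetime of the root, divided by $\epsilon$, lies in $\dd t'$, that its children have types $\bj\in[d]^m$, and that they have $n_1,\dots,n_m$ descendants at time $T-s$, where $\sum_bn_b=n$. Its probability is
\[
\epsilon\,e^{-\alpha_i\epsilon t'}\,\bar q_i(\bj)\,\frac{\prod_{b=1}^m\p_{j_b}(N_{T-s-\epsilon t'}=n_b)}{\p_i(N_{T-s}=n)}\,\dd t' .
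\]
Suppose that $n_b/k\to x_b>0$, and apply \eqref{llt} to each factor. The powers of $\rho$ cancel. So do the powers of $\epsilon$, because $a(m-1)=1$. Multiplied by $k^{m-1}$, the last display thus converges to
\begin{equation}\label{onestep}
xe^{-xt'}\,K^v_{i,x}(\bj,\bx)\,\dd t' .
\end{equation}
This has total mass one. By Scheff\'e's lemma, the rescaled lifetime, the types and the numbers $n_b/k$ converge jointly in law to \eqref{onestep}. In particular, the probability of a litter of size less than $m$ tends to zero.

\paragraph{The subsequent events.}
Given these variables, the subtrees of the children are independent MBGW trees, each conditioned on its own final size. The convergence just proved holds whenever $s/\epsilon$ and $n/k$ converge, the latter to a positive limit, so it may be iterated. By induction on $h$, the rescaled lifetimes of the individuals in generations $0,\dots,h-1$, together with the types and rescaled numbers of descendants of their children, converge jointly in law to the corresponding variables of the fragmentation.

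The first $h$ branching events of the population involve only these individuals. Each of their children has a number of descendants of order $k$, while the sample omits only $l$ individuals. Hence, with probability tending to one, these events are the first $h$ splits of the sample, and the block sizes differ from the numbers of descendants by at most $l$. In the limit there are almost surely no ties between times or between masses. This proves that $\G_k\to\G^v_r$ in law.

The limit points of the sequence $V(\log(k/\kappa))$ are exactly the points of $\Omega$, which identifies the subsequential limits. Continuity in $v$ follows from \eqref{kernel}, \eqref{wA} and Scheff\'e's lemma.

\paragraph{Injectivity.}
Suppose that $q_i(m\be_i)>0$ for all $i$, and that $\G_r^v$ and $\G_r^{\hat v}$ have the same law. By positivity and irreducibility, a fragment of any given colour, with mass in any given open subinterval of $(0,1)$, appears with positive probability. Its split can be read from $\G^v_r$. By continuity, $K^v_{i,x}=K^{\hat v}_{i,x}$ for all $i$ and all $x\in(0,1)$. The continuous functions $f_i=\log(w_i^{\hat v}/w_i^v)$ therefore satisfy
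\[
f_i(x_1+\dots+x_m)=f_{j_1}(x_1)+\dots+f_{j_m}(x_m)\qquad\text{if }\bar q_i(\bj)>0\text{ and }x_1+\dots+x_m<1 .
\]
For $\bj=(i,\dots,i)$ this is Cauchy's equation, so $f_i(x)=\lambda_ix$ on $(0,1)$. The other words and irreducibility then show that all the $\lambda_i$ have a common value $\lambda$.

Now $w^{\hat v}(x)$ and $e^{\lambda x}w^v(x)$ both solve \eqref{conv}, and they agree on $(0,1)$. Telescoping the convolutions, we see that the norm $\Delta$ of their difference satisfies
\[
\Delta(x)\le\int_1^x\Delta(x')H(x-x')\,\dd x',\qquad x\ge1,
\]
for some $H\ge0$ which is locally integrable on $[0,\infty)$. Advancing in steps of length $\delta$, where $\int_0^\delta H<1$, we get $\Delta\equiv0$. By \eqref{wA} this forces $\lambda=0$. Hence $v=Y^v(1)=Y^{\hat v}(1)=\hat v$. \qed

\section{Convergence and oscillation of the genealogy}\label{sec:osc}

\subsection{Proof of Theorem \ref{thm:rigid}}

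We first show that convergence of $S_k$ imposes a linear relation along every orbit in $\Omega$.

\begin{lemma}\label{lem:linear}
Assume \eqref{H1} and \eqref{H2}, and let $v\in\Omega$. There is an irreducible non-negative matrix $M$ with the following property. If $S_k$ converges in law for the initial type $r$, then there is $\gamma_r>0$ such that
\begin{equation}\label{linear}
(M\varphi_uv)_r=\gamma_r\,(\varphi_uv)_r\qquad\text{for all }u\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ such that the limit
\[
M=\lim_{n\to\infty}\frac1{t_n}\int_0^{t_n}DQ\big(A(\varphi_{-t}v)\big)\,\dd t
\]
exists. Since $A$ is bounded above and away from zero, $M$ has the same non-zero entries as $DQ(\one)$. The limit is unchanged if $v$ is replaced by $\varphi_uv$.

Suppose that $S_k$ converges in law for the initial type $r$. By Theorem \ref{thm:limit}, the ranked masses at the first split of $\G_r^{\hat v}$ have the same law for all $\hat v\in\Omega$. The density $\sum_\bj K^{\hat v}_{r,1}(\bj,\bx)$ is symmetric and continuous in $\bx$, so it does not depend on $\hat v$. By \eqref{wA}, neither does
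\[
\frac m{A_r(\hat v)}\sum_\bj\bar q_r(\bj)\prod_{b=1}^mA_{j_b}(\varphi_{\log x_b}\hat v).
\]
For large $t$, let $\gamma(t)$ be the value of this expression at $x_2=\dots=x_m=e^{-t}$ and $x_1=1-(m-1)e^{-t}$. Since $x_1\to1$, we have for each $\hat v\in\Omega$
\[
\Big(DQ\big(A(\varphi_{-t}\hat v)\big)A(\hat v)\Big)_r=\gamma(t)A_r(\hat v)+o(1),\qquad t\to\infty .
\]
Take $\hat v=\varphi_uv$ and average in $t$ up to $t_n$. The averages of $\gamma$ converge to a positive limit $\gamma_r$, which does not depend on $u$, and $(MA(\varphi_uv))_r=\gamma_rA_r(\varphi_uv)$ for every $u$. By \eqref{wA}, $(Mw^v(x))_r=\gamma_rw_r^v(x)$ for all $x>0$. Taking Laplace transforms gives \eqref{linear}.
\end{proof}

Assume (a), and let $v\in\Omega$. By Lemma \ref{lem:linear}, all the vectors $\varphi_uv$ are positive eigenvectors of the irreducible matrix $\mathrm{diag}(\gamma_r)^{-1}M$. By the Perron--Frobenius theorem they lie on one ray, so $v$ is an equilibrium by Lemma \ref{lem:omega}(iii). Thus (a) implies (b).

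If $v$ is an equilibrium, then $w^v(x)=vx^{a-1}/\Gamma(a)$. The density \eqref{kernel} then factorises into a law for the colours and a $\mathrm{Dirichlet}(a,\dots,a)$ law for $\bx/x$. So, under (b), all subsequential limits in Theorem \ref{thm:limit} have the same law once colours are erased, and (c) follows. Clearly (c) implies (a).

If $d=1$, then (b) holds by Lemma \ref{lem:omega}(iii). If $d=2$, put $R=V_1/V_2$. By \eqref{Veq},
\[
R'=V_2^{m-1}f(R)+o(1),\qquad f(R)=Q_1(R,1)-R\,Q_2(R,1).
\]
Suppose that $f(R^*)\ne0$. Then at late times $R$ moves through a small interval around $R^*$ in one direction only, at a speed bounded away from zero. It therefore leaves this interval and cannot return, so $R^*$ is not a limit point of $R$. Hence $f(v_1/v_2)=0$ on $\Omega$, and $v_1/v_2$ is constant along each orbit in $\Omega$. Lemma \ref{lem:omega}(iii) gives (b). \qed

\subsection{Proof of Theorem \ref{thm:three}}

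Here $a=1$. Since all birth rates are positive, \eqref{H1} and \eqref{H2} hold for every $T$.

\paragraph{The equilibrium.}
Let the birth rates tend to the reference rates, and consider positive solutions of $Q(v)=v$. They satisfy $|v|=|Q(v)|\le C|v|^2$ and
\[
q_i(2\be_i)v_i+q_i(\be_i+\be_{i+1})v_{i+1}\le1 .
\]
So they are bounded, and any limit point $v$ is non-zero and satisfies $2v_i+3v_{i+1}\le1$ for all $i$, with equality when $v_i>0$. If $v$ had a zero coordinate, there would be an $i$ with $v_i>0=v_{i+1}$. Then $v_i=1/2$ and $2v_{i-1}+3v_i>1$, which is impossible. Hence all three equalities hold, and $v=\one/5$.

For the reference rates, the Jacobian of $Q(v)-v$ at $\one/5$ is circulant with first row $(2/5,3/5,0)$. Its eigenvalues are $1$ and $(1\pm3\sqrt3\,\ii)/10$. By the implicit function theorem, if $\eta$ is small then \eqref{flow} has exactly one positive equilibrium $v^*$, and all eigenvalues of the Jacobian $J$ at $v^*$ have positive real part. Fix a positive definite quadratic form $\Lambda$ such that $\nabla\Lambda(x)\cdot Jx\ge|x|^2$ for all $x$.

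\paragraph{Convergence of $S_k$ forces $V\to v^*$.}
Suppose that $S_k$ converges in law for some initial type $r$, and let $v\in\Omega$. The relation \eqref{linear} is non-trivial, since $M_{rj}>0$ for some $j\ne r$. Hence $x(u)=\varphi_uv/|\varphi_uv|$ stays on a line segment. It satisfies
\[
x'=|\varphi_uv|\,\big(Q(x)-|Q(x)|\,x\big),
\]
so either $x$ is constant or $x'$ never vanishes. In both cases $x(u)$ converges as $u\to\infty$. The limit points of $\varphi_uv$ then form an invariant subset of $\Omega$ contained in one ray. By Lemma \ref{lem:omega}(iii) this subset is an equilibrium. Therefore $v^*\in\Omega$.

Let $\delta>0$ be small. By \eqref{Veq}, at late times $\Lambda(V-v^*)$ has a positive derivative whenever it equals $\delta$. If it exceeded $\delta$ at a late time, it could never return below $\delta$, which contradicts $v^*\in\Omega$. Hence $V(u)\to v^*$.

\paragraph{This happens for countably many $T$ only.}
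Let $\mathcal E$ be the set of horizons $T$ for which $V\to v^*$, and let $V$ and $\hat V$ correspond to two of them. The first equation in \eqref{Veq} does not involve $T$. So $\Delta=V-\hat V$ satisfies $\Delta'=(J+o(1))\Delta$. Then $\Lambda(\Delta)$ is eventually non-decreasing and tends to zero, which forces $\Delta(u)=0$ for large $u$.

By uniqueness for $-y'=\Psi(y)$, the functions $y$ associated with different $T\in\mathcal E$ agree on their common domains. They define one real-analytic function $y$ on $(0,\sup\mathcal E)$. For each $T\in\mathcal E$ in this interval, $y(T)$ is a multiple of $\one$. If $\mathcal E$ were uncountable, it would have an accumulation point in the interval, and so $y_1\equiv y_2\equiv y_3$. The polynomials $z\mapsto\Psi_i(z\one)$ would then coincide. Their constant terms are the death rates, which are not all equal. Hence $\mathcal E$ is countable. \qed

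\subsection{Proof of Theorem \ref{thm:universal}}

After an affine change of coordinates, we may assume that $\xi(0)=\one$ and that $\xi$ takes values in $[1/2,2]^n$. Add one coordinate, and define a vector field on $\R^{n+1}$ by
\[
\hat X_i(x)=(x_{n+1}-1)\,X_i(x_1,\dots,x_n)\quad(i\le n),\qquad \hat X_{n+1}(x)=x_{n+1}(2-x_{n+1}).
\]
The purpose of the extra coordinate is to absorb the linear terms of the backward equation. Write
\[
\frac{\hat X_i(x)}{x_i}=\sum_{\nu\in\mathcal S}c_{i\nu}\,x^\nu,\qquad i\le n+1,
\]
where $\mathcal S$ is any finite subset of $\Z^{n+1}$ which contains the required exponents as well as $\bz,\be_1,\dots,\be_{n+1}$. We take $\mathcal S$ as the set of types, with birth rates
\begin{equation}\label{rates}
b_{\mu\nu}=B+\sum_{i=1}^{n+1}\mu_i\,c_{i\nu},\qquad\mu,\nu\in\mathcal S,
\end{equation}
where the integer $B$ is large enough for all of them to be positive. Then $m=2$, $a=1$, and \eqref{H1} holds.

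Fix $T>0$, and write $F_\mu=F_\mu(t,\rho)$ for $t<T$. We have $F_\mu\ge\rho>1$, with $F_\mu=\rho$ at $t=0$, and
\[
(\log F_\mu)'=\sum_{\nu\in\mathcal S}b_{\mu\nu}(F_\nu-1).
\]
Put $x_i=F_{\be_i}/F_\bz$, so that $x(0)=\one$. By \eqref{rates}, $(\log(F_\mu/F_\bz))'=\sum_i\mu_i(\log x_i)'$, and hence
\begin{equation}\label{monomial}
F_\mu=F_\bz\,x^\mu,\qquad\mu\in\mathcal S .
\end{equation}
It follows that $x_i'=x_i\sum_\nu c_{i\nu}(F_\nu-1)=F_\bz\hat X_i(x)-\hat X_i(\one)x_i$. Explicitly,
\[
x_i'=F_\bz\,(x_{n+1}-1)\,X_i(x_1,\dots,x_n)\quad(i\le n),\qquad x_{n+1}'=x_{n+1}\big(F_\bz(2-x_{n+1})-1\big).
\]
The derivative of $x_{n+1}$ is positive when $x_{n+1}=1$ and negative when $x_{n+1}=2$. So $1<x_{n+1}<2$ for $t>0$, and
\begin{equation}\label{simulation}
(x_1,\dots,x_n)(t)=\xi(\sigma(t)),\qquad\sigma(t)=\int_0^tF_\bz\,(x_{n+1}-1)\,\dd t' .
\end{equation}
In particular $x$ stays in $[1/2,2]^{n+1}$, and \eqref{monomial} gives \eqref{H2}.

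By Lemma \ref{lem:omega}(i), $F_\bz\asymp1/(T-t)$ near $T$, so the integral of $F_\bz$ over $[0,T)$ diverges. The function $f=2-x_{n+1}$ satisfies $f'\le-F_\bz f+2$. Hence, for $t_1<t<T$,
\[
0\le f(t)\le\exp\Big(-\int_{t_1}^tF_\bz\,\dd t'\Big)+2(T-t_1).
\]
Therefore $x_{n+1}(t)\to2$ and $\sigma(t)\to\infty$ as $t\uparrow T$.

Define $\Theta(v)=(v_{\be_i}/v_\bz)_{i\le n}$. By \eqref{simulation} and compactness, $\Theta$ maps $\Omega$ continuously onto $\omega(\xi)$. By \eqref{monomial}, every $v\in\Omega$ satisfies $v_\mu=v_\bz\,(\Theta(v),2)^\mu$. So $\Theta(v)$ determines the ray of $v$, and $\Theta$ is a homeomorphism by Lemma \ref{lem:omega}(iii). Along the flow \eqref{flow} on $\Omega$,
\[
\Theta_i(v)'=\Theta_i(v)\sum_\nu c_{i\nu}v_\nu=v_\bz\,\hat X_i(\Theta(v),2)=v_\bz\,X_i(\Theta(v)).
\]
This is the required identity, with $c(v)=v_\bz$. The last assertion of the theorem follows from Theorem \ref{thm:limit}, since $b_{\mu\mu}>0$ for all $\mu$. \qed

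\subsection{Proof of Corollary \ref{cor:undec}}

We use the following lemma, whose proof is in the Appendix.

\begin{lemma}\label{lem:dio}
From a non-constant polynomial $D\in\Z[x_1,\dots,x_p]$ one can compute a polynomial vector field $X$ on $\R^n$ with integer coefficients, and a point $\xi(0)\in\{0,1\}^n$, with the following properties. The solution $\xi$ of $\xi'=X(\xi)$ stays in $[-1,1]^n$, and $\xi'$ tends to zero at infinity if and only if $D$ has no zero in $\Z^p$. Both $n$ and the degree of $X$ are bounded in terms of $p$ and $\deg D$.
\end{lemma}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there are a number of variables $p$ and a bound on the degree for which no algorithm decides whether $D$ has an integer zero. Given such a $D$, apply Lemma \ref{lem:dio}. Then apply the construction of Theorem \ref{thm:universal}, with the change of coordinates $\xi\mapsto\one+(\xi-\xi(0))/4$.

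The rates \eqref{rates} are rational and computable from $D$. By enlarging $\mathcal S$, we can make the number of types independent of $D$. Multiplying all rates by a common denominator amounts to changing $T$, so we may take them to be integers. By Theorems \ref{thm:rigid} and \ref{thm:universal}, $S_k$ converges in law for every initial type if and only if $X$ vanishes on $\omega(\xi)$. This is equivalent to $\xi'\to0$, and hence to $D$ having no integer zero. \qed

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:blow}.}
Since litters are bounded, the population does not explode. Conditioning on the first branching event, and truncating the number of generations, shows that $t\mapsto\Phi_t(x)$ is the minimal $[0,\infty]^d$-valued solution of
\[
e^{\alpha_it}f_i(t)=x_i+\int_0^te^{\alpha_it'}\sum_\ell q_i(\ell)f(t')^\ell\,\dd t',\qquad i\in[d].
\]
On $[0,\zeta(x))$, the solution of the differential equation is a non-negative solution of this system. So $\Phi_t(x)$ is locally bounded there, and the two coincide by uniqueness. Since the $i$-th coordinate of $\Phi_t(x)$ multiplied by $e^{\alpha_it}$ is non-decreasing, $|\Phi_t(x)|=\infty$ for $t\ge\zeta(x)$.

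Next we show that $\zeta(x)\to0$ as $|x|\to\infty$ with $x\ge\one$. Every type can produce a litter of size $m$. Hence the smallest coordinate $\mu\ge1$ of a solution satisfies $\mu'\ge c\mu^m-C\mu$ almost everywhere, for some $c>0$. This proves the claim when $\min_ix_i\to\infty$. For any fixed $t>0$, irreducibility gives $\Phi_t(x)\ge c_t|x|\one$ with $c_t>0$, and the general case follows.

The blow-up time of a differential equation is lower semicontinuous in the initial condition. If $\zeta(x)<\infty$, then solutions started near $x$ are large shortly before time $\zeta(x)$, and by the previous paragraph they blow up soon afterwards. So $\zeta$ is continuous. The map $z\mapsto\zeta(z\one)$ is non-increasing on $[1,\infty)$, equals $\infty$ at $1$, and tends to $0$. Since $\rho=\sup\{z\ge1:\zeta(z\one)>T\}$, we obtain $1<\rho<\infty$ and $\zeta(\rho\one)=T$.

Finally, if $q_i(m\be_j)>0$ for all $i,j$, then $\Psi_i(x)\asymp|x|^m$ for non-negative $x$ with $|x|$ large. So $\partial_tF_i(t,\rho)\asymp\partial_t|F(t,\rho)|$ near $T$. As $|F(t,\rho)|\to\infty$, integration gives \eqref{H2}. \qed

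\medskip
\noindent\textbf{Proof of Lemma \ref{lem:dio}.}
Let $L=\deg D+1$. For $t\ge0$, put $x_0(t)=2\sin t$ and $x_j(t)=t\sin(t^{j(L+1)})$ for $1\le j\le p$, and let
\[
H(t)=t\,D(x_1,\dots,x_p)^2+t^{2L}\Big(\cos^2x_0+\sum_{j=1}^p\sin^2(2x_0x_j)\Big).
\]
We claim that $H(t)\to\infty$ if and only if $D$ has no integer zero.

Suppose that $H$ is bounded along a sequence $t\to\infty$. Along it, $2x_0=\pm\pi+O(t^{-L})$ and $2x_0x_j\in\pi\Z+O(t^{-L})$. Since $|x_j|\le t$, each $x_j$ is within $O(t^{1-L})$ of an integer $z_j$. Then
\[
D(z_1,\dots,z_p)=D(x_1,\dots,x_p)+O(t^{\deg D-L})=o(1),
\]
so this integer is eventually zero.

Conversely, let $D(z_1,\dots,z_p)=0$, and take an arbitrarily large $t_0$ with $x_0(t_0)=\pi/2$. Near $t_0$, the phase of $x_j$ increases by $2\pi$ in time $O(t_0^{1-j(L+1)})$. We can therefore choose successively $t_j=t_{j-1}+O(t_0^{1-j(L+1)})$ such that $x_j(t_j)=z_j$. For $0\le i<j$ we have $x_i'=O(t_0^{i(L+1)})$, so the $j$-th step changes $x_i$ by $O(t_0^{-L})$. Thus at time $t_p$ the vector $(x_0,\dots,x_p)$ is within $O(t_0^{-L})$ of $(\pi/2,z_1,\dots,z_p)$, and $H(t_p)=O(1)$. This proves the claim.

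Let $U(t)$ be the vector whose coordinates are $\gamma=1/(1+H)$, $\delta=1/(1+t)$, and the sines and cosines of $t$, $x_0$, $t^{j(L+1)}$ and $2x_0x_j$ for $1\le j\le p$. They lie in $[-1,1]$ and start from $0$ or $1$. As $\gamma'=-\gamma^2H'$ and $\delta'=-\delta^2$, each coordinate of $U'$ is a computable integer polynomial in $t$ and $U$. Choose an integer $l$, depending only on $p$ and $L$, which exceeds the degrees in $t$ of these polynomials. Since $\delta t=1-\delta$, we can write $\delta^lU'=\delta P(U)$ for a polynomial map $P$ with integer coefficients.

Change time by $\dd t/\dd\sigma=\delta^l$, so that $t\to\infty$ as $\sigma\to\infty$. Add two coordinates $(\chi_1,\chi_2)$ started from $(1,0)$, and let $\xi=(U,\chi_1,\chi_2)$ solve
\[
\frac{\dd U}{\dd\sigma}=\delta P(U),\qquad\frac{\dd\chi_1}{\dd\sigma}=-\gamma\chi_2,\qquad\frac{\dd\chi_2}{\dd\sigma}=\gamma\chi_1 .
\]
Then $\dd U/\dd\sigma\to0$, while $(\chi_1,\chi_2)$ moves on the unit circle at speed $\gamma$. Hence $\xi'\to0$ if and only if $H\to\infty$. The bounds on the dimension and the degree are clear from the construction. \qed

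\end{document}
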